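\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\M}{\mathcal M}
\newcommand{\Mn}[2]{\lVert #1\rVert_{\mathcal M^{#2}}}
\newcommand{\LL}[1]{\lVert #1\rVert_{\mathrm{LL}}}
\newcommand{\qw}{q_\omega}
\newcommand{\qu}{q_u}
\newcommand{\Rz}{\mathcal R}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ind}{\mathbf 1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}

\title[Self-similar Euler solutions via a vanishing force]
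{Self-similar solutions of the $2$D incompressible Euler equations\\
via a vanishing force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Hou, Qin, Song, and Zhang: for
$1<\alpha<2$ and any real $h\in L^{2/\alpha}(\mathbb S^1)$, the vorticity
$|x|^{-\alpha}h(\arg x)$ is the initial value of a forward self-similar
weak solution of the planar Euler equations, and is transported by the
measure-preserving flow of that solution. In the Lagrangian profile
equation we replace the datum by a smooth function of compact support.
The fixed-point problem then involves only classical particle paths, and
its solutions satisfy the Euler equations with an explicit force that
measures the failure of homogeneity. A logarithmic cutoff makes this force
small in the critical norm, and one passage to the limit proves the
theorem. The argument uses no dissipation, no regularized Biot--Savart
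law, and no symmetrized vorticity formulation.
\end{abstract}

\maketitle

\section{Introduction and main result}\label{sec:intro}

An ideal incompressible fluid filling the plane obeys the Euler equations
\begin{equation}\label{eq:Euler}
 \partial_tu+\dv(u\otimes u)+\nabla P=0,\qquad \dv u=0,
\end{equation}
and the vorticity $\omega=\curl u$ of a smooth solution is constant along
particle paths. This paper concerns the forward self-similar solutions
\begin{equation}\label{eq:ansatz}
 \omega(t,x)=t^{-1}\Omega(t^{-1/\alpha}x),\qquad
 u(t,x)=t^{1/\alpha-1}U(t^{-1/\alpha}x),\qquad t>0,
\end{equation}
whose initial vorticity is homogeneous of degree $-\alpha\in(-2,-1)$.
Hou--Qin--Song--Zhang \cite{HQSZ} proved that every such datum in the
critical weak Lebesgue space has a self-similar Lagrangian evolution. Our
purpose is to give a simpler proof of their theorem, with all of its
conclusions.

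Self-similar Euler flows with spiral structure were constructed near radial
power-law vortices by Elling \cite{Elling13,Elling16}. His symmetry
assumption was weakened by Shao--Wei--Zhang \cite{SWZ} and dropped by Choi
\cite{Choi25}. Bressan--Murray \cite{BM} built profiles near spiral centers
and on exterior domains. For the Navier--Stokes equations, large homogeneous
data were treated by Jia--\v Sver\'ak \cite{JS} in three dimensions, and
recently in \cite{AGKR,GLX} in two. The first theorem of this kind for Euler
is due to Choi \cite{Choi26}, who allows any initial velocity with $C^1$
angular dependence. Much of the interest in these solutions comes from the
uniqueness problem for unbounded vorticity; see
\cite{Vishik,BressanShen,Choi26b}.

Throughout, we fix
\begin{equation}\label{eq:datum}
 1<\alpha<2,\qquad \qw=\frac2\alpha,\qquad \qu=\frac2{\alpha-1},\qquad
 H(x)=\rho^{-\alpha}h(\theta),\qquad h\in L^{\qw}(\mathbb S^1;\R),
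\end{equation}
where $(\rho,\theta)$ are the polar coordinates of $x$. Thus
$1<\qw<2<\qu$. We put $x^\perp=(-x_2,x_1)$,
$\curl u=\partial_1u_2-\partial_2u_1$, and $K(x)=x^\perp/(2\pi|x|^2)$. The
Riesz transforms are $\Rz_1,\Rz_2$, and $B_R$ is the ball of radius $R$
about the origin. For $1<\ell<\infty$ and $\ell'=\ell/(\ell-1)$, the
Marcinkiewicz space $\M^\ell$ is normed by
\[
 \Mn f\ell=\sup_{0<|E|<\infty}|E|^{-1/\ell'}\int_E|f|\dd x .
\]
For fields of the form \eqref{eq:ansatz}, the norms $\Mn{\omega(t)}{\qw}$,
$\Mn{u(t)}{\qu}$, and $\Mn{Du(t)}{\qw}$ do not depend on $t$.
\emph{Convergence in measure} always means convergence in measure on every
ball.

Besides basic real analysis and the Schauder--Tychonoff theorem, we use four
classical facts. For the first two see \cite{BennettSharpley,Stein}, for the
third \cite[Chapter~8]{MB} and \cite[Chapter~2]{MP}, and for the last
\cite{Hajlasz} and \cite[Lemma~A.3]{CDL}.
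\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=*]
\item\label{F:weak}
The norm $\Mn f\ell$ depends only, and monotonically, on the distribution
function of $|f|$. It is comparable to
$\sup_{\lambda>0}\lambda|\{|f|>\lambda\}|^{1/\ell}$, so it controls the
local $L^p$ norms for $p<\ell$. Hence, by the theorems of Fatou and Vitali,
if $\Mn{f_n}\ell\le C$ and $f_n\to f$ in measure, then $\Mn f\ell\le C$ and
$f_n\to f$ in $L^p_\loc$ for $1\le p<\ell$.
\item\label{F:operators}
The Riesz transforms and the Hardy--Littlewood maximal operator $\mathsf M$
are bounded on $L^\ell$ and on $\M^\ell$. For $w\in\M^{\qw}$, the field
$K*w$ has divergence zero and curl $w$, its first derivatives have the form
$\pm\Rz_i\Rz_jw$, and
\[
 \Mn{K*w}{\qu}+\Mn{D(K*w)}{\qw}\le C_\alpha\Mn w{\qw}.
\]
\item\label{F:LL}
Define the log-Lipschitz norm by
\[
 \LL V=\sup_x|V(x)|+\sup_{x\ne y}
 \frac{|V(x)-V(y)|}{|x-y|\,(1+\ln_+|x-y|^{-1})}.
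\]
Then $\LL{K*w}\le C_0(\|w\|_{L^1}+\|w\|_{L^\infty})$ with an absolute
constant $C_0$. If $b(t,x)$ is continuous and divergence-free, and
$\LL{b(t)}$ is locally bounded in $t$, then exactly one trajectory of $b$
passes through each point $(t,x)$, and the flow maps are measure-preserving
homeomorphisms.
\item\label{F:maximal}
If $V\in W^{1,1}_\loc$, then
$|V(x)-V(y)|\le C|x-y|\bigl(\mathsf M|DV|(x)+\mathsf M|DV|(y)\bigr)$ for all
$x\ne y$ outside a null set.
\end{enumerate}
With $h_\pm=\max(\pm h,0)$, integration in polar coordinates gives
\begin{equation}\label{eq:levels}
 |\{\pm H>\lambda\}|=\frac{\lambda^{-\qw}}2\int_0^{2\pi}h_\pm^{\qw}\dd\theta,
 \qquad\lambda>0.
\end{equation}
In particular, $M_H=\Mn H{\qw}$ is finite.

A measurable map $\Phi:\R^2\to\R^2$ has \emph{compression at most $\Lambda$}
if $|\Phi^{-1}(E)|\le\Lambda|E|$ for all Borel sets $E$. It \emph{preserves
measure} if $|\Phi^{-1}(E)|=|E|$. A \emph{regular Lagrangian flow} of $u$ on
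$[0,T]$ is a family of measurable maps $X(t,s,\cdot)$ such that, for each
starting time $s\in[0,T]$, the compression is bounded uniformly in $t$ and,
for almost every $x$,
\begin{equation}\label{eq:ODE}
 X(t,s,x)=x+\int_s^tu(\tau,X(\tau,s,x))\dd\tau\qquad\text{for all }t\in[0,T].
\end{equation}
Its trajectories are therefore absolutely continuous on the closed interval.

\begin{theorem}[{Hou--Qin--Song--Zhang \cite[Theorem~1.1]{HQSZ}}]
\label{thm:main}
Let $H$ be as in \eqref{eq:datum}. There is a real $\Omega\in\M^{\qw}$ for
which the fields \eqref{eq:ansatz}, with $U=K*\Omega$, $\omega(0)=H$, and
$u(0)=K*H$, satisfy the following.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
\item For all $t\ge0$ we have $u(t)=K*\omega(t)$, $\dv u(t)=0$, and
$\curl u(t)=\omega(t)$. With $P=\sum_{i,j}\Rz_i\Rz_j(u_iu_j)$,
\begin{equation}\label{eq:bounds}
 \begin{gathered}
 \Mn{\omega(t)}{\qw}=M_H,\qquad
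 \Mn{u(t)}{\qu}+\Mn{Du(t)}{\qw}\le C_\alpha M_H,\\
 \Mn{P(t)}{\qu/2}\le C_\alpha M_H^2,
 \end{gathered}
\end{equation}
and every $\boldsymbol\zeta\in C_c^\infty([0,\infty)\times\R^2;\R^2)$
satisfies
\begin{equation}\label{eq:weakEuler}
 \int_0^\infty\!\!\int_{\R^2}\bigl(u\cdot\partial_t\boldsymbol\zeta
 +(u\otimes u):D\boldsymbol\zeta+P\dv\boldsymbol\zeta\bigr)\dd x\dd t
 +\int_{\R^2}(K*H)\cdot\boldsymbol\zeta(0)\dd x=0.
\end{equation}
\item For each $T<\infty$, the field $u$ has exactly one regular Lagrangian
flow $X$ on $[0,T]$. Each map $X(t,s,\cdot)$ preserves measure and has
$X(s,t,\cdot)$ as an almost-everywhere inverse. For each $t$,
\begin{equation}\label{eq:transport}
 \omega(t)=H\circ X(0,t,\cdot)\quad\text{almost everywhere}.
\end{equation}
\item We have $\omega\in C([0,\infty);L^p_\loc)$ for $1\le p<\qw$, and
$u\in C([0,\infty);L^2_\loc)$. For all bounded $\beta\in C^1(\R)$ and all
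$\zeta\in C_c^\infty([0,\infty)\times\R^2)$,
\begin{equation}\label{eq:renormalized}
 \int_0^\infty\!\!\int_{\R^2}\beta(\omega)(\partial_t\zeta+u\cdot\nabla\zeta)
 \dd x\dd t+\int_{\R^2}\beta(H)\zeta(0)\dd x=0.
\end{equation}
\item For all $t\ge0$ and $\lambda>0$, the measure
$|\{\pm\omega(t)>\lambda\}|$ equals the right side of \eqref{eq:levels}. If
$\mathcal F:\R\to\R$ is Borel and $\mathcal F(H)\in L^1$, then
$\mathcal F(\omega(t))$ is integrable and has the same integral as
$\mathcal F(H)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Only the proof is new. The profile is not claimed to be unique, and we do
not know whether the one found here agrees with those of \cite{Choi26,HQSZ}.
\end{remark}

We start from the profile equation of \cite{HQSZ},
\begin{equation}\label{eq:profile}
 \Omega=H\circ L_U,\qquad U=K*\Omega,
\end{equation}
in which the endpoint map $L_U$ sends the position of a particle at time one
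to its position at time zero. This equation presents two difficulties. The
velocity has only Sobolev regularity, so $L_U$ is not a classical flow map.
Moreover, for $\alpha\ge3/2$ the flux $u\omega$ need not be locally
integrable, so transport of vorticity does not lead directly to
\eqref{eq:Euler}.

Both difficulties disappear if $H$ is replaced in \eqref{eq:profile} by a
function $G\in C^1_c(\R^2)$. The price is that $G$ is not homogeneous. Under
the ansatz \eqref{eq:ansatz}, the particle that starts at $a$ carries the
vorticity $t^{-1}G(t^{-1/\alpha}a)$, which changes at the rate
\begin{equation}\label{eq:defect}
 \frac{\mathrm d}{\mathrm dt}\bigl[t^{-1}G(t^{-1/\alpha}a)\bigr]
 =-t^{-2}F(t^{-1/\alpha}a),\qquad F=G+\frac1\alpha\,x\cdot\nabla G.
\end{equation}
We therefore obtain a solution of the \emph{forced} Euler equations. At time
one, the curl of the force is a rearrangement of $-F$, so we know its norm
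without knowing anything about the fixed point. If $G$ is obtained from $H$
by smoothing in $\theta$ and multiplying by a cutoff $\chi(n^{-1}\ln\rho)$,
this norm is $O(1/n)$. We can then let $n\to\infty$ directly in the velocity
equation, where the flux $u\omega$ does not appear.

The two earlier proofs keep the datum homogeneous and change the dynamics.
Choi \cite{Choi26} adds a scale-invariant fractional dissipation. He develops
the corresponding drift--diffusion estimates, constructs dissipative
profiles, and takes an inviscid limit. In the current version of his paper,
transport follows from a duality argument adapted from Crippa--Spirito
\cite{CS} and from the DiPerna--Lions theory \cite{DL}. Rough $h$ requires a
further limit \cite[Appendix~B]{HQSZ}. Hou--Qin--Song--Zhang mollify the
Biot--Savart law and find fixed points in a weak-* compact ball, using the
stability of Sobolev flows. They recover \eqref{eq:Euler} by passing to the
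limit in the symmetrized vorticity form of Delort and Schochet
\cite{Delort,Schochet} and identifying that form with the velocity stress.
Here the dissipative theory, the mollified kernel, the symmetrized form, the
stress identity, and the Lorentz duality are all absent. The fixed point
rests on the Arzel\`a--Ascoli theorem. A Sobolev flow is needed only for the
final velocity, and we construct it from the classical flows already at hand.

Several ingredients are borrowed. From \cite{HQSZ} we take the formulation
\eqref{eq:profile} and the way in which (ii)--(iv) are deduced from
convergence of flows; Lemma~\ref{lem:composition} is a variant of their
Lemma~2.5. A fixed point combining characteristics with the Biot--Savart law
appears earlier, on exterior domains, in \cite{BM}. Choi's fixed point also
uses bounded vorticity profiles, with the bound supplied by dissipation.
Forced self-similar Euler flows are central to Vishik's work \cite{Vishik},
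and logarithmic cutoffs are a standard device in scale-invariant problems.
Our flow estimate is that of Crippa--De Lellis \cite{CDL}, in the known
variant that applies Gr\"onwall's inequality along individual trajectories
(compare \cite{BN}). Apart from \ref{F:weak}--\ref{F:maximal}, no result of
these papers is assumed.

Section~\ref{sec:fixed} solves the fixed-point problem for $G\in C^1_c$ and
computes the force. Section~\ref{sec:limit} removes the force and proves
Theorem~\ref{thm:main}. Appendix~\ref{app:flow} constructs the flow of the
limiting velocity.

\section{The fixed-point problem with compact support}\label{sec:fixed}

For a divergence-free profile $U$, write
\[
 b_U(t,x)=t^{1/\alpha-1}U(t^{-1/\alpha}x),\qquad t>0.
\]
If $\LL U<\infty$, then by \ref{F:LL} this field has a classical flow
$Y_U(t,s,x)$ for $s,t>0$, normalized by $Y_U(s,s,x)=x$. The label map and
the endpoint map are
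\begin{equation}\label{eq:labels}
 A_U(t,x)=\lim_{s\downarrow0}Y_U(s,t,x),\qquad L_U=A_U(1,\cdot).
\end{equation}
Lemma~\ref{lem:endpoint} shows that the limit exists. This section proves
the following result.

\begin{theorem}[Forced self-similar solutions]\label{thm:forced}
Let $G\in C^1_c(\R^2)$ and $F=G+\alpha^{-1}x\cdot\nabla G$. There is a
divergence-free $U$ with $\LL U<\infty$ such that
\begin{equation}\label{eq:fixed}
 U=K*\Omega,\qquad \Omega=G\circ L_U.
\end{equation}
Define $\omega,u$ by \eqref{eq:ansatz}, and set
$P=\sum_{i,j}\Rz_i\Rz_j(u_iu_j)$ and
$f(t,x)=-t^{-2}(F\circ L_U)(t^{-1/\alpha}x)$. Then
\begin{equation}\label{eq:forced}
 \partial_tu+\dv(u\otimes u)+\nabla P=K*f
 \quad\text{in }\mathcal D'((0,\infty)\times\R^2),
\end{equation}
and for all $t>0$,
\begin{equation}\label{eq:forcednorms}
 \Mn{\omega(t)}{\qw}=\Mn G{\qw},\qquad \Mn{f(t)}{\qw}=t^{-1}\Mn F{\qw}.
\end{equation}
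\end{theorem}

\subsection{The endpoint map}
Let $\mathcal C_N$ be the set of divergence-free fields with $\LL U\le N$.
It is nonempty and convex. By the Arzel\`a--Ascoli theorem it is compact in
$C(\R^2;\R^2)$, with the topology of locally uniform convergence.

\begin{lemma}[Classical labels]\label{lem:endpoint}
For $U\in\mathcal C_N$ the limit \eqref{eq:labels} exists, $A_U$ is constant
along trajectories, and
\begin{equation}\label{eq:labelbounds}
 |A_U(t,x)-Y_U(s,t,x)|\le\alpha Ns^{1/\alpha},\qquad
 A_U(t,x)=t^{1/\alpha}L_U(t^{-1/\alpha}x)
\end{equation}
for all $s,t>0$. The maps $A_U(t,\cdot)$ are continuous and preserve
measure, and $|L_U-\Id|\le\alpha N$. If $U_k\to U$ in $\mathcal C_N$, then
$L_{U_k}\to L_U$ pointwise.
\end{lemma}

\begin{proof}
The speed at time $t$ is at most $Nt^{1/\alpha-1}$, whose integral over
$(0,s)$ is $\alpha Ns^{1/\alpha}$. So each trajectory has a limit at time
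zero, this limit is the value of $A_U$ at all of its points, and the first
formula in \eqref{eq:labelbounds} holds. If $\gamma$ is a trajectory of
$b_U$ and $c>0$, then so is $\tau\mapsto c\gamma(c^{-\alpha}\tau)$. Taking
$c=t^{1/\alpha}$ gives the second formula.

For $0<s\le t$, the homeomorphisms $Y_U(s,t,\cdot)$ preserve measure and
move points by at most $\alpha Nt^{1/\alpha}$. Their uniform limit
$A_U(t,\cdot)$ is continuous and obeys the same bound. For
$\varphi\in C_c(\R^2)$, dominated convergence gives
$\int\varphi(A_U(t,x))\dd x=\int\varphi\dd x$, so $A_U(t,\cdot)$ preserves
measure.

Finally, let $U_k\to U$, and fix $y\in\R^2$ and $0<s<1$. The curves
$Y_{U_k}(\cdot,1,y)$ are uniformly Lipschitz on $[s,1]$, and every uniform
limit of a subsequence is a trajectory of $b_U$ through $(1,y)$. By
uniqueness, $Y_{U_k}(s,1,y)\to Y_U(s,1,y)$. Then \eqref{eq:labelbounds}
gives $\limsup_k|L_{U_k}(y)-L_U(y)|\le2\alpha Ns^{1/\alpha}$, and $s$ is
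arbitrary.
\end{proof}

\subsection{The fixed point and its force}

\begin{proof}[Proof of Theorem~\ref{thm:forced}]
Take $N=C_0(\|G\|_{L^1}+\|G\|_{L^\infty})$ and define
\[
 \mathcal T(U)=K*(G\circ L_U),\qquad U\in\mathcal C_N.
\]
Since $L_U$ preserves measure, \ref{F:LL} shows that $\mathcal T$ maps
$\mathcal C_N$ into itself. Let $U_k\to U$ in $\mathcal C_N$. By
Lemma~\ref{lem:endpoint}, the functions $G\circ L_{U_k}$ are uniformly
bounded, vanish outside a fixed ball, and converge pointwise to
$G\circ L_U$. Thus $\mathcal T(U_k)\to\mathcal T(U)$ pointwise, and locally
uniformly by equicontinuity. The Schauder--Tychonoff theorem
\cite{Tychonoff} states that a continuous self-map of a nonempty compact
convex subset of a Hausdorff locally convex space has a fixed point. This
gives \eqref{eq:fixed}. Measure preservation and scaling give
\eqref{eq:forcednorms}, and scaling also gives $u(t)=K*\omega(t)$.

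We next derive the vorticity equation. By \eqref{eq:labelbounds},
\begin{equation}\label{eq:carried}
 \omega(t,x)=t^{-1}G\bigl(t^{-1/\alpha}A_U(t,x)\bigr),\qquad
 f(t,x)=-t^{-2}F\bigl(t^{-1/\alpha}A_U(t,x)\bigr).
\end{equation}
Let $\zeta\in C_c^\infty((0,\infty)\times\R^2)$. As $A_U$ is constant along
trajectories, \eqref{eq:defect} gives
\[
 \frac{\mathrm d}{\mathrm dt}\,(\omega\zeta)(t,Y_U(t,1,y))
 =\bigl(f\zeta+\omega\,\partial_t\zeta+\omega\,u\cdot\nabla\zeta\bigr)
 (t,Y_U(t,1,y)).
\]
Integrate in $t$ and $y$. Since $Y_U(t,1,\cdot)$ preserves measure, we find
\begin{equation}\label{eq:forcedvorticity}
 \partial_t\omega+\dv(u\omega)=f\quad\text{in }\mathcal D'((0,\infty)\times\R^2).
\end{equation}

To pass to the velocity, fix $\vartheta\in C_c^\infty((0,\infty))$. For $t$
in its support, $\omega$ and $f$ are bounded and vanish outside a fixed
ball. Hence $u$ and $K*f$ are $O((1+|x|)^{-1})$, and by \ref{F:operators}
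the fields $u$, $u\otimes u$, and $P$ are bounded in $W^{1,4}(\R^2)$. It
follows that
\[
 W=\int_0^\infty\Bigl(-\vartheta'u
 +\vartheta\bigl(\dv(u\otimes u)+\nabla P-K*f\bigr)\Bigr)\dd t
\]
belongs to $L^4(\R^2)$. We have $\dv W=0$, because
$\Delta P=-\sum_{i,j}\partial_i\partial_j(u_iu_j)$. The identity
$\dv(u\otimes u)=\omega u^\perp+\frac12\nabla|u|^2$ gives
$\curl\dv(u\otimes u)=\dv(u\omega)$, so $\curl W=0$ by
\eqref{eq:forcedvorticity}. A harmonic field in $L^4(\R^2)$ vanishes. Thus
$W=0$ for every $\vartheta$, which is \eqref{eq:forced}.
\end{proof}

\section{Removal of the force and properties of the limit}\label{sec:limit}

We now apply Theorem~\ref{thm:forced} to functions $G_n$ that converge to
$H$ and are almost homogeneous. After extracting one subsequence, we
identify the limiting vorticity, pass to the limit in \eqref{eq:forced}, and
read the remaining assertions off the transport formula.

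\subsection{Almost homogeneous data}
By mollification on the circle, choose smooth $h_n\to h$ almost everywhere
with $\|h_n\|_{L^{\qw}}\le\|h\|_{L^{\qw}}$. Put
$H_n=\rho^{-\alpha}h_n(\theta)$. Then $\Mn{H_n}{\qw}\le M_H$, by
\eqref{eq:levels} and \ref{F:weak}. Fix $\chi\in C_c^\infty(\R;[0,1])$ with
$\chi(0)=1$ and $|\chi'|\le1$, and set
\[
 G_n=\chi\Bigl(\frac{\ln\rho}n\Bigr)H_n\in C_c^\infty(\R^2\setminus\{0\}).
\]
The operator $x\cdot\nabla=\rho\,\partial_\rho$ does not differentiate
$h_n$, and $\rho\,\partial_\rho H_n=-\alpha H_n$. Therefore
\[
 F_n=G_n+\frac1\alpha\,x\cdot\nabla G_n
 =\frac1{\alpha n}\,\chi'\Bigl(\frac{\ln\rho}n\Bigr)H_n,
\]
and we have
\begin{equation}\label{eq:Gn}
 G_n\to H\ \text{ almost everywhere},\qquad
 \Mn{G_n}{\qw}\le M_H,\qquad \Mn{F_n}{\qw}\le\frac{M_H}n.
\end{equation}

Let $U_n,\Omega_n,u_n,\omega_n,P_n,f_n$ be given by
Theorem~\ref{thm:forced} with $G=G_n$. From \eqref{eq:forcednorms},
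\eqref{eq:Gn}, and \ref{F:operators} we get
\begin{equation}\label{eq:uniform}
 \Mn{U_n}{\qu}+\Mn{DU_n}{\qw}\le C_\alpha M_H,\qquad
 \Mn{K*f_n(t)}{\qu}\le\frac{C_\alpha M_H}{nt}.
\end{equation}
In particular $U_n$ is bounded in $W^{1,p}_\loc$ for $1<p<\qw$. By Rellich's
theorem we may pass to a subsequence, fixed from now on, such that
$U_n\to U$ in $L^1_\loc$. The gradients then converge weakly in $L^p_\loc$.
Lower semicontinuity of $\int_E|DU_n|$ for bounded sets $E$ gives
$DU\in\M^{\qw}$. We set $u=b_U$.

\subsection{Transport in the limit}
Two elementary lemmas will justify the passages to the limit.

\begin{lemma}[Nonlocal terms]\label{lem:nonlocal}
Let $w_n$ be bounded in $\M^\ell$ and converge in measure to $w$. Then
\begin{equation}\label{eq:weighted}
 \int_{\R^2}\frac{|w_n-w|}{(1+|y|)^{\sigma}}\dd y\to0
 \qquad\text{for every }\sigma>2/\ell'.
\end{equation}
If $\ell=\qw$, then $K*w_n\to K*w$ in $L^2_\loc$.
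\end{lemma}

\begin{proof}
The integral over any ball tends to zero by \ref{F:weak}. By the definition
of the norm, the annulus $2^k\le|y|<2^{k+1}$ contributes at most
$C2^{k(2/\ell'-\sigma)}$, uniformly in $n$. This is summable over $k\ge0$,
which proves \eqref{eq:weighted}. If $\ell=\qw$, then $2/\ell'=2-\alpha$, so
$\sigma=1$ is allowed. Since $\int_{B_R}|K(x-y)|\dd x\le C_R(1+|y|)^{-1}$,
we get $K*w_n\to K*w$ in $L^1_\loc$. As $\qu>2$, \ref{F:operators} and
\ref{F:weak} improve this to $L^2_\loc$.
\end{proof}

Call a sequence $\Phi_n$ \emph{bounded in measure} if, for every $R$,
\[
 \lim_{\lambda\to\infty}\limsup_{n\to\infty}|B_R\cap\{|\Phi_n|>\lambda\}|=0.
\]
This holds if $\Phi_n$ is bounded in $L^1_\loc$, and also if it converges in
measure.

\begin{lemma}[Composition]\label{lem:composition}
Let $\Phi_n:\R^2\to\R^2$ preserve measure, and let $g_n\to g$ in measure,
where $g_n,g$ are scalar or vector functions on $\R^2$.
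\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $\Phi_n$ is bounded in measure, then $(g_n-g)\circ\Phi_n\to0$ in
measure.
\item If $\Phi_n\to\Phi$ in measure, then $\Phi$ has compression at most
one, and $g_n\circ\Phi_n\to g\circ\Phi$ in measure.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), let $n\to\infty$ and then $\lambda\to\infty$ in
\[
 |B_R\cap\{|g_n-g|\circ\Phi_n>\delta\}|
 \le|B_R\cap\{|\Phi_n|\ge\lambda\}|+|B_\lambda\cap\{|g_n-g|>\delta\}|.
\]
For (b), Fatou's lemma along an almost everywhere convergent subsequence
gives $|\Phi^{-1}(E)|\le|E|$ for open $E$. Outer regularity extends this to
all Borel sets. By Lusin's theorem, $g$ agrees with a continuous function
$\tilde g$ outside a set of measure less than $\varepsilon$. Then
$\tilde g\circ\Phi_n-\tilde g\circ\Phi\to0$ in measure, and this difference
equals $g\circ\Phi_n-g\circ\Phi$ outside a set of measure less than
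$2\varepsilon$. Hence $g\circ\Phi_n\to g\circ\Phi$ in measure, and (a)
completes the proof.
\end{proof}

The next statement says that the classical flows of
Section~\ref{sec:fixed} converge to a flow of $u$. It is proved in
Appendix~\ref{app:flow}, and it needs no uniform bound on $\LL{U_n}$.

\begin{proposition}[The limiting flow]\label{prop:flow}
Let $U_n$ be divergence-free, with $\LL{U_n}<\infty$ and
$\Mn{U_n}{\qu}\le C_1$. Suppose that $U_n\to U$ in $L^1_\loc$ and that
$DU\in\M^{\qw}$. Then $u=b_U$ has a unique regular Lagrangian flow $X$ on
each interval $[0,T]$. Its maps preserve measure, and for all
$r,s,t\in[0,T]$ and $R>0$,
\begin{gather}
 X(t,s,\cdot)\circ X(s,r,\cdot)=X(t,r,\cdot)\quad\text{almost everywhere},
 \label{eq:group}\\
 \int_{B_R}|X(t,s,x)-x|\dd x\le C_1|t-s|\,|B_R|^{1-1/\qu}.
 \label{eq:displacement}
\end{gather}
Moreover, $A_{U_n}(t,\cdot)\to X(0,t,\cdot)$ in measure for each
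$t\in(0,T]$.
\end{proposition}

Apply the proposition to our sequence. By uniqueness, the flows on different
intervals agree. Fix $t>0$. By \eqref{eq:Gn} and the homogeneity of $H$, we
have $t^{-1}G_n(t^{-1/\alpha}\,\cdot)\to H$ almost everywhere. So
\eqref{eq:carried} and Lemma~\ref{lem:composition}(b) give
\begin{equation}\label{eq:vorticitylimit}
 \omega_n(t)\to H\circ X(0,t,\cdot)\quad\text{in measure}.
\end{equation}
Put $\Omega=H\circ X(0,1,\cdot)$, and define $\omega$ by \eqref{eq:ansatz}.
At $t=1$, \eqref{eq:vorticitylimit} says that $\Omega_n\to\Omega$ in
measure. After rescaling, $\omega_n(t)\to\omega(t)$ in measure for each
$t>0$, and comparison with \eqref{eq:vorticitylimit} proves
\eqref{eq:transport}. Together with \eqref{eq:group} for $r=t$, this is
part~(ii) of Theorem~\ref{thm:main}.

Lemma~\ref{lem:nonlocal} lets us pass to the limit in $U_n=K*\Omega_n$. Thus
$U=K*\Omega$, and $u(t)=K*\omega(t)$ by scaling. Since $X(0,t,\cdot)$
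preserves measure, $\Mn{\omega(t)}{\qw}=M_H$. By \ref{F:weak},
\begin{equation}\label{eq:stress}
 \Mn{v\otimes v}{\qu/2}\le C_\alpha\Mn v{\qu}^2\qquad\text{for all }v\in\M^{\qu}.
\end{equation}
Now \ref{F:operators} gives the rest of \eqref{eq:bounds}, as well as
$\dv u=0$ and $\curl u=\omega$.

\subsection{The momentum equation}\label{subsec:momentum}
Fix $t>0$. We have $u_n(t)\to u(t)$ in $L^2_\loc$, by \eqref{eq:uniform} and
\ref{F:weak}. So $u_n(t)\otimes u_n(t)$ converges to $u(t)\otimes u(t)$ in
$L^1_\loc$, and it is bounded in $\M^{\qu/2}$ by \eqref{eq:stress}. For
$\varphi\in C_c^\infty(\R^2)$, the function $\Rz_i\Rz_j\varphi$ is
$O((1+|x|)^{-2})$. Hence \eqref{eq:weighted} with $\sigma=2$ yields
\[
 \int P_n\varphi\dd x=\sum_{i,j}\int u_{n,i}u_{n,j}\,\Rz_i\Rz_j\varphi\dd x
 \longrightarrow\sum_{i,j}\int u_iu_j\,\Rz_i\Rz_j\varphi\dd x
 =\int P\varphi\dd x .
\]
The force $K*f_n(t)$ tends to zero in $L^1_\loc$ by \eqref{eq:uniform}.

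Now test \eqref{eq:forced} against a field in
$C_c^\infty((0,\infty)\times\R^2;\R^2)$. Each spatial integral converges for
every $t$. By \eqref{eq:uniform}, \eqref{eq:stress}, and \ref{F:operators},
each is also bounded uniformly in $n$ and $t$. Dominated convergence proves
\eqref{eq:weakEuler} for test fields that vanish near $t=0$.

\subsection{Traces and conservation}

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Fix $s\ge0$. By \eqref{eq:transport} and \eqref{eq:group},
$\omega(t)=\omega(s)\circ X(s,t,\cdot)$. As $t\to s$, the maps
$X(s,t,\cdot)$ tend to the identity in measure, by \eqref{eq:displacement}.
Lemma~\ref{lem:composition}(b) and \ref{F:weak} give
$\omega(t)\to\omega(s)$ in $L^p_\loc$ for $1\le p<\qw$. Then
Lemma~\ref{lem:nonlocal} gives $u(t)\to u(s)$ in $L^2_\loc$. This includes
$s=0$, where the limits are $H$ and $K*H$.

Let $\boldsymbol\zeta$ be an arbitrary test field in \eqref{eq:weakEuler}.
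Apply the result of Subsection~\ref{subsec:momentum} to
$\vartheta(t/\varepsilon)\boldsymbol\zeta$, where $\vartheta$ is smooth,
vanishes near zero, and equals one on $[1,\infty)$. As $\varepsilon\to0$,
the term containing $\vartheta'$ tends to
$\int(K*H)\cdot\boldsymbol\zeta(0)\dd x$, by the continuity just proved. The
other terms converge by \eqref{eq:bounds}. This completes part~(i).

The integrands in \eqref{eq:renormalized} are integrable, because $\beta$ is
bounded and $u\in L^1_\loc([0,\infty)\times\R^2)$. For each $t$, substitute
$x=X(t,0,a)$. Since $\omega(t,X(t,0,a))=H(a)$ for almost every $a$, Fubini's
theorem and \eqref{eq:ODE} turn the first integral into
\[
 \int_{\R^2}\beta(H(a))\int_0^\infty
 \frac{\mathrm d}{\mathrm dt}\,\zeta(t,X(t,0,a))\dd t\dd a
 =-\int_{\R^2}\beta(H)\zeta(0)\dd a .
\]
This completes part~(iii). Part~(iv) follows from \eqref{eq:transport},
\eqref{eq:levels}, and measure preservation.
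\end{proof}

\appendix
\section{The flow of the limiting velocity}\label{app:flow}

We prove Proposition~\ref{prop:flow} by the method of \cite{CDL}. A single
pointwise inequality gives both uniqueness and existence.

\subsection{Comparison of trajectories and uniqueness}
Fix a Borel representative of $U$. By \ref{F:maximal} and
\ref{F:operators}, there is a Borel function $\kappa_1\ge0$ in $\M^{\qw}$,
equal to $+\infty$ on the exceptional null set, such that
$|U(x)-U(y)|\le|x-y|(\kappa_1(x)+\kappa_1(y))$ for all $x\ne y$. With
$\kappa(t,x)=t^{-1}\kappa_1(t^{-1/\alpha}x)$, we get
\begin{equation}\label{eq:difference}
 |u(t,x)-u(t,y)|\le|x-y|\bigl(\kappa(t,x)+\kappa(t,y)\bigr),\qquad
 \Mn{\kappa(t)}{\qw}=\Mn{\kappa_1}{\qw}.
\end{equation}

Fix $s\in[0,T]$. Call a measurable map $Z:[0,T]\times\R^2\to\R^2$
\emph{admissible} if the maps $Z(t,\cdot)$ have a common compression bound
$\Lambda$ and, for almost every $x$, the curve $Z(\cdot,x)$ is absolutely
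continuous with $Z(s,x)=x$. For such $Z$, set
\[
 e_Z(x)=\int_0^T|\partial_tZ(t,x)-u(t,Z(t,x))|\dd t,\qquad
 \Gamma_Z(x)=\int_0^T\kappa(t,Z(t,x))\dd t .
\]
Composition with $Z(t,\cdot)$ increases distribution functions by a factor
of at most $\Lambda$. Thus \ref{F:weak} gives
\begin{equation}\label{eq:Gamma}
 \int_{B_R}\Gamma_Z\dd x\le
 C_\alpha T\Lambda^{1/\qw}\Mn{\kappa_1}{\qw}|B_R|^{1-1/\qw},
\end{equation}
and $\Gamma_Z$ is finite almost everywhere. If $Z$ and $\tilde Z$ are
admissible, then \eqref{eq:difference} and Gr\"onwall's inequality give, for
almost every $x$,
\begin{equation}\label{eq:gronwall}
 \sup_{0\le t\le T}|Z(t,x)-\tilde Z(t,x)|
 \le\bigl(e_Z(x)+e_{\tilde Z}(x)\bigr)
 \exp\bigl(\Gamma_Z(x)+\Gamma_{\tilde Z}(x)\bigr).
\end{equation}
A regular Lagrangian flow started at time $s$ is admissible and has $e_Z=0$
almost everywhere. This proves uniqueness.

\subsection{Convergence of the classical flows}
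Choose positive numbers $\tau_n\to0$ with $\LL{U_n}\tau_n^{1/\alpha}\to0$.
The field $b_n=b_{U_n}\ind_{\{t>\tau_n\}}$ has the flow
\[
 X_n(t,s,\cdot)=Y_{U_n}\bigl(\max(t,\tau_n),\max(s,\tau_n),\cdot\bigr),
 \qquad s,t\ge0,
\]
which consists of measure-preserving homeomorphisms and satisfies
\eqref{eq:group}. For each $t>0$ we have $b_n(t)\to u(t)$ in measure, and
both fields have $\M^{\qu}$ norm at most $C_1$. Integrating the speed along
trajectories, and using measure preservation, shows that $X_n$ satisfies
\eqref{eq:displacement}.

The maps $Z_n=X_n(\cdot,s,\cdot)$ are admissible with $\Lambda=1$, and
\[
 e_{Z_n}(x)=\int_0^T|b_n-u|(t,Z_n(t,x))\dd t .
\]
For each $t>0$, the sequence $Z_n(t,\cdot)$ is bounded in $L^1_\loc$ by
\eqref{eq:displacement}. So the integrand tends to zero in measure, by
Lemma~\ref{lem:composition}(a). Its $\M^{\qu}$ norm is at most $2C_1$. By
\ref{F:weak} and dominated convergence in $t$, we conclude that
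$e_{Z_n}\to0$ in $L^1_\loc$. For $\delta,\lambda>0$, Chebyshev's inequality,
\eqref{eq:Gamma}, and \eqref{eq:gronwall} give
\[
 \Bigl|B_R\cap\Bigl\{\sup_{0\le t\le T}|Z_n-Z_m|>\delta\Bigr\}\Bigr|
 \le\frac C\lambda+\frac{\exp\lambda}\delta
 \int_{B_R}(e_{Z_n}+e_{Z_m})\dd x,
\]
with $C$ independent of $n$, $m$, and $\lambda$. Let $n,m\to\infty$ and then
$\lambda\to\infty$. We see that $Z_n$ is Cauchy in measure as a sequence of
maps from $\R^2$ to $C([0,T];\R^2)$. Denote its limit by
$X(\cdot,s,\cdot)$.

By Lemma~\ref{lem:composition}(b), each $X(t,s,\cdot)$ has compression at
most one, and
\[
 b_n(t,Z_n(t,\cdot))\to u(t,X(t,s,\cdot))\quad\text{in measure, for each }t>0.
\]
As before, \ref{F:weak} and dominated convergence turn this into convergence
in $L^1((0,T)\times B_R)$. The integral equation for $Z_n$ therefore passes
to the limit, uniformly in $t$, and gives \eqref{eq:ODE}. Since $s$ was
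arbitrary, $X$ is a regular Lagrangian flow.

The identity \eqref{eq:group} passes from $X_n$ to $X$ by
Lemma~\ref{lem:composition}(b), and \eqref{eq:displacement} does so by
Fatou's lemma. Put $\Phi=X(t,s,\cdot)$ and $\Psi=X(s,t,\cdot)$. Then
$\Phi\circ\Psi=\Id$ almost everywhere, so for every Borel set $E$,
\[
 |E|=|\Psi^{-1}(\Phi^{-1}(E))|\le|\Phi^{-1}(E)|\le|E|.
\]
Hence $\Phi$ preserves measure. Finally, for $t\ge\tau_n$,
\eqref{eq:labelbounds} gives
\[
 \sup_x|A_{U_n}(t,x)-X_n(0,t,x)|\le\alpha\LL{U_n}\tau_n^{1/\alpha}\to0,
\]
so $A_{U_n}(t,\cdot)\to X(0,t,\cdot)$ in measure. This proves
Proposition~\ref{prop:flow}. \qed

\end{document}
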